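\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BC}{\mathbf{C}}

\title{Ramification of Wild Automorphisms via a Truncated Fatou Coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of odd characteristic $p$. For $b^2<p$, Kallal and Kirkpatrick showed that $f=X+\sum_{i\ge1}a_iX^{b+i}$ has lower ramification numbers $b(1+p+\cdots+p^n)$ exactly when $a_1$ and an explicit polynomial in $a_1,\dots,a_{b+1}$ are nonzero. Nordqvist and Rivera-Letelier obtained the same criterion for all $b<p$. We give a short, self-contained proof in this larger range. We apply the difference operator of $f$ to a truncated antiderivative of $1/(f-X)$ instead of to $X$, so that only one coefficient has to be followed under iteration. The proof needs no normal form, and uses neither Sen's theorem nor the theorem of Laubie and Sa\"ine.
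\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p>0$, and let $\nu_X$ be the $X$-adic valuation on $k((X))$. The wild automorphisms of $k((X))$ are the substitutions $h\mapsto h\circ f$, where $f$ ranges over the group $\mathcal N(k)=X+X^2k[[X]]$ under composition. Powers of elements of $\mathcal N(k)$ will always be iterates.

\begin{definition}[Ramification]
For $f\in\mathcal N(k)$, put $i(f)=\nu_X(f-X)-1$ and $i_n(f)=i(f^{p^n})$. Given an integer $b\ge1$, the series $f$ is \emph{$b$-ramified} if
\[
i_n(f)=b(1+p+\cdots+p^n)\qquad\text{for every }n\ge0.
\]
\end{definition}

The following problem is \cite[Question~1.4]{KK}.

\begin{question}\label{question}
When $p\nmid b$, how can one tell from the coefficients of $f$ whether $f$ is $b$-ramified?
\end{question}

For small $b$, the answer is given by one polynomial.

\begin{definition}[$P_b$]\label{P}
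Let
\[
P_b(x_1,\dots,x_{b+1})=(b+1)x_1^{b+1}
+2\sum(-1)^{e_2+\cdots+e_{b+1}}
\frac{(e_2+\cdots+e_{b+1})!}{e_2!\cdots e_{b+1}!}\,
x_1^{e_1}\cdots x_{b+1}^{e_{b+1}},
\]
summed over the nonnegative integers $e_1,\dots,e_{b+1}$ with $\sum_j e_j=b$ and $\sum_j je_j=2b$.
\end{definition}

\begin{theorem}\label{main}
Let $k$ be a field of odd characteristic $p$, and let $1\le b<p$. A series $f=X+\sum_{i\ge1}a_iX^{b+i}\in\mathcal N(k)$ is $b$-ramified if and only if $a_1\ne0$ and $P_b(a_1,\dots,a_{b+1})\ne0$.
\end{theorem}

For $b^2<p$ this is the main theorem of Kallal and Kirkpatrick \cite{KK}. It was proved independently, for all $b<p$, by Nordqvist and Rivera-Letelier \cite[Theorem~2]{NRL}. The cases $b=1$ and $b=2$, in which
\[
P_1=2x_1^2-2x_2,\qquad P_2=3x_1^3+2x_2^2-2x_1x_3,
\]
go back to Rivera-Letelier \cite[Exemple~3.19]{RL} and Nordqvist \cite[Theorem~1]{N17}. The contribution of this paper is a simpler proof.

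Section~\ref{history} reviews the earlier proofs and the sources of the ideas used here. Section~\ref{classification} contains the whole proof of Theorem~\ref{main}, and relies on none of the cited results. In Section~\ref{applications}, the same argument recovers the known answer to Question~\ref{question} for $b>p$ and the known lower bound for periodic points.

\section{Earlier Work on Ramification of Power Series}\label{history}

The proof in \cite{KK} rests on two general theorems, from \cite{Sen} and \cite{LS97,LS98}. We state them only for comparison, the second in the special case that is relevant.

\begin{theorem}[Sen, 1969]
If $f\in\mathcal N(k)$, $n\ge1$ and $i_n(f)<\infty$, then $p^n$ divides $i_n(f)-i_{n-1}(f)$.
\end{theorem}

\begin{theorem}[Laubie and Sa\"ine, 1997--98]\label{LS}
If $f\in\mathcal N(k)$ has $i_0(f)=b$ and $i_1(f)=b+bp$, where $p\nmid b$, then $f$ is $b$-ramified.
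\end{theorem}

These reduce Theorem~\ref{main} to finding one coefficient of $f^p$. The usual tool is the difference operator $\Delta_f h=h\circ f-h$, which satisfies $\Delta_f^pX=f^p-X$. It appears in matrix form in \cite{York}, and in \cite{RL,LRL}. The difficulty is that the expected leading exponents $1+b,1+2b,\dots$ of $\Delta_fX,\Delta_f^2X,\dots$ reach a multiple of $p$ before the $p$th step. The expected leading term vanishes at the next step, so later terms must be carried along.

Kallal and Kirkpatrick therefore solve a system of $b+1$ recurrences and evaluate the resulting nested sums modulo $p$. The shortest earlier proof that we know is that of Nordqvist and Rivera-Letelier \cite{NRL}. They identify $P_b/(2a_1^{b+1})$ with \'Ecalle's \emph{iterative residue}, prove that it is invariant under conjugation, bring $f$ into a normal form, and compute the $p$th iterate of that form. To pass to $f^{p^n}$, they use either Theorem~\ref{LS} or a finer computation, their Main Lemma. More recently, D'Alessandro and Szechtman \cite{DS} computed two significant coefficients of the $p$th iterate of a series in a similar form, by enumerating the terms in the $p$th power of York's matrix.

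We avoid the difficulty by replacing $X$ with a Laurent polynomial $\varphi$ such that $\Delta_f\varphi=1+cX^b+\cdots$. The operator $\Delta_f$ kills the constant, and the exponents met from then on are $b,2b,\dots,pb$. Only the last is divisible by $p$, so leading terms suffice. The same $\varphi$ serves for every $f^{p^n}$, because these series commute with $f$.

The choice of $\varphi$ is borrowed from complex dynamics. Over $\BC$, a \emph{Fatou coordinate} is a solution of $\Phi\circ f=\Phi+1$. Formally it is a Laurent series plus the iterative residue times $\log X$ (see \cite{Ecalle} and \cite[\S\S10, 12]{Milnor} for background), and our $\varphi$ is the analogue of its polar part. A series closely related to $\varphi$ occurs in a generating function used by Keating \cite{Keating} to compare $p$th powers in $\mathcal N(k)$. Treating the exponents divisible by $p$ separately is also an old device; compare \cite{Sen,York}.

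\section{The Criterion for $b$-Ramification}\label{classification}

For $m\in\BZ$, we write $O(X^m)$ for an element of $X^mk[[X]]$. A coefficient displayed in front of an $O$-term is allowed to be zero unless we say otherwise.

For $g\in\mathcal N(k)$, let $\Delta_g$ be the continuous $k$-linear operator $h\mapsto h\circ g-h$ on $k((X))$. It kills constants, and it commutes with $\Delta_f$ whenever $g$ is an iterate of $f$. Since $1+\Delta_{g^p}=(1+\Delta_g)^p$ and $k$ has characteristic $p$,
\begin{equation}\label{frobenius}
\Delta_{g^p}=\Delta_g^p.
\end{equation}

\begin{lem}\label{leading}
Let $g=X+\delta X^{i+1}+O(X^{i+2})$ with $i\ge1$ and $\delta\ne0$, and let $h=cX^m+O(X^{m+1})$ with $m\in\BZ$.
\begin{enumerate}
\item We have $\Delta_gh=m\delta cX^{m+i}+O(X^{m+i+1})$. In particular, $\Delta_g$ raises any valuation prime to $p$ by exactly $i$.
\item If $h\in k((X^p))$, then $\Delta_gh=O(X^{m+pi})$.
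\end{enumerate}
\end{lem}

\begin{proof}
For $j\in\BZ$ we have $\Delta_gX^j=X^j\bigl((g/X)^j-1\bigr)$ and $(g/X)^j=1+j\delta X^i+O(X^{i+1})$. If $p\mid j$, then $(g/X)^j$ is an integer power of $(g/X)^p=1+O(X^{pi})$. Now sum over the monomials of $h$.
\end{proof}

Let $p$, $b$ and $f$ be as in Theorem~\ref{main}, and suppose that $a:=a_1\ne0$. Put $u=f-X$, and define $c_j,\rho\in k$ by
\begin{equation}\label{rho}
\frac1u=\sum_{j\ge-b}c_jX^{j-1},\qquad \rho=c_0+\frac{b+1}{2}.
\end{equation}
Thus $c_{-b}=1/a$, and $\rho$ is the iterative residue of $f$. Since $b<p$, we can integrate the terms with $j<0$ to obtain
\begin{equation}\label{phi}
\varphi=\sum_{j=-b}^{-1}\frac{c_j}{j}X^j=-\frac{1}{ab}X^{-b}+O(X^{-b+1}).
\end{equation}
By Lemma~\ref{leading}(1) with $h=\varphi$, the leading term of $g-X$ can be read off from that of $\Delta_g\varphi$:
\begin{equation}\label{detect}
g-X=aX^{b+1}\bigl(1+O(X)\bigr)\,\Delta_g\varphi\qquad\text{for every }g\in\mathcal N(k).
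\end{equation}

\begin{lem}\label{fatou}
$\Delta_f\varphi=1-a\rho X^b+O(X^{b+1})$.
\end{lem}

\begin{proof}
Expanding $(X+u)^j=X^j(1+u/X)^j$ by the binomial theorem, for $j\ge-b$, gives
\[
\Delta_f\varphi=u\varphi'+\tfrac12u^2\varphi''+O(X^{2b}).
\]
By construction, $\varphi'=1/u-c_0X^{-1}+O(1)$ and $\varphi''=-(b+1)a^{-1}X^{-b-2}+O(X^{-b-1})$. Hence
\[
u\varphi'=1-ac_0X^b+O(X^{b+1}),\qquad
\tfrac12u^2\varphi''=-a\,\frac{b+1}{2}\,X^b+O(X^{b+1}).
\]
Adding these proves the lemma, since $2b\ge b+1$.
\end{proof}

\begin{prop}\label{step}
Let $g=X+\delta X^{i+1}+O(X^{i+2})$ be an iterate of $f$, with $\delta\ne0$, $i\ge b$ and $i\equiv b\pmod p$. Then
\[
g^p=X+a\rho\,\delta^pX^{pi+b+1}+O(X^{pi+b+2}).
\]
\end{prop}

\begin{proof}
Write $\Delta_g\varphi=\pi+\eta$, where $\pi$ consists of the terms whose exponent is divisible by $p$, and $\eta$ of the remaining terms. By Lemma~\ref{leading}(1), $\pi=O(X^{i-b})$. Part (2) then gives $\Delta_f\pi=O(X^{i-b+pb})$ and $\Delta_g\pi=O(X^{i-b+pi})$. As $p\ge3$ and $i\ge b$, it follows that
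\begin{equation}\label{negligible}
\Delta_f\pi=O(X^{i+b+1}),\qquad \Delta_g^{p-1}\pi=O(X^{pi+1}).
\end{equation}

Because $\Delta_f$ and $\Delta_g$ commute, Lemmas~\ref{fatou} and~\ref{leading}(1) give
\[
\Delta_f\eta=\Delta_g(\Delta_f\varphi)-\Delta_f\pi=-ab\rho\delta X^{i+b}+O(X^{i+b+1}).
\]
If $\eta\ne0$, its valuation is prime to $p$, so $\nu_X(\eta)=\nu_X(\Delta_f\eta)-b\ge i$. In any case, then, $\eta=eX^i+O(X^{i+1})$ for some $e\in k$. Comparing coefficients of $X^{i+b}$ gives $iae=-ab\rho\delta$, and so $e=-\rho\delta$.

Now apply Lemma~\ref{leading}(1) to $\eta$ a total of $p-1$ times. By the theorems of Wilson and Fermat,
\[
\Delta_g^{p-1}\eta=i\cdot2i\cdots(p-1)i\cdot\delta^{p-1}e\,X^{pi}+O(X^{pi+1})
=\rho\delta^pX^{pi}+O(X^{pi+1}).
\]
With \eqref{frobenius} and \eqref{negligible}, this yields
\[
\Delta_{g^p}\varphi=\Delta_g^{p-1}(\pi+\eta)=\rho\delta^pX^{pi}+O(X^{pi+1}).
\]
The proposition follows from \eqref{detect}, applied to $g^p$.
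\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition $i_0(f)=b$ means that $a_1\ne0$, so we may assume this and use the notation above.

If $\rho=0$, then Proposition~\ref{step} with $g=f$ shows that $i_1(f)>pb+b$, so $f$ is not $b$-ramified. If $\rho\ne0$, the proposition applies in turn to $f,f^p,f^{p^2},\dots$. Writing $\delta_n$ for the leading coefficient of $f^{p^n}-X$, we get
\begin{equation}\label{recursion}
i_{n+1}(f)=p\,i_n(f)+b,\qquad \delta_{n+1}=a\rho\,\delta_n^p\ne0
\end{equation}
for all $n\ge0$, so $f$ is $b$-ramified.

It remains to express $\rho$ in terms of the $a_i$, which we do as in \cite[Theorem~1]{NRL}. By \eqref{rho}, $a_1^{b+1}c_0$ is the coefficient of $X^b$ in
\[
\frac{a_1^{b+1}}{a_1+a_2X+a_3X^2+\cdots}
=\sum_{r\ge0}(-1)^ra_1^{b-r}(a_2X+a_3X^2+\cdots)^r.
\]
By the multinomial theorem, this coefficient is
\[
\sum(-1)^r\frac{r!}{e_2!\cdots e_{b+1}!}\,a_1^{b-r}a_2^{e_2}\cdots a_{b+1}^{e_{b+1}},
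\qquad r=e_2+\cdots+e_{b+1},
\]
summed over the $e_2,\dots,e_{b+1}\ge0$ with $\sum_j(j-1)e_j=b$. Setting $e_1=b-r\ge0$ turns it into the sum in Definition~\ref{P}. Therefore $P_b(a_1,\dots,a_{b+1})=2a_1^{b+1}\rho$, which is nonzero exactly when $\rho$ is.
\end{proof}

\section{Larger $b$ and Applications to Nonarchimedean Dynamics}\label{applications}

Apart from guaranteeing that $p\nmid b$, the hypothesis $b<p$ served only to divide by $j$ in \eqref{phi}. The argument therefore answers Question~\ref{question} for every odd $p$ and every $b$ prime to $p$. The resulting criterion is due to Nordqvist \cite{N21}.

\begin{theorem}[Nordqvist, 2021]
Let $p$ be odd, and let $f\in\mathcal N(k)$ have $i(f)=b$ with $p\nmid b$. Define $c_j$ and $\rho$ by \eqref{rho}. Then $f$ is $b$-ramified if and only if $\rho\ne0$ and $c_j=0$ for every multiple $j$ of $p$ with $-b<j<0$.
\end{theorem}

\begin{proof}
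Define $\varphi$ by \eqref{phi}, omitting the indices divisible by $p$. Then \eqref{detect} still holds. If all the omitted $c_j$ vanish, Section~\ref{classification} applies unchanged, and $f$ is $b$-ramified if and only if $\rho\ne0$.

Otherwise, let $j$ be the least omitted index with $c_j\ne0$, and put $\ell=b+j$. Then $0<\ell<b$ and $\ell\equiv b\pmod p$. We now have $\varphi'=1/u-c_jX^{j-1}+O(X^j)$, so
\[
\Delta_f\varphi=u\varphi'+O(X^b)=1-ac_jX^\ell+O(X^{\ell+1}).
\]
None of $\ell,\ell+b,\dots,\ell+(p-2)b$ is divisible by $p$, so Lemma~\ref{leading}(1) gives $\nu_X(\Delta_f^p\varphi)=\ell+(p-1)b$. By \eqref{frobenius} and \eqref{detect}, $i_1(f)=\ell+pb<b+pb$, and $f$ is not $b$-ramified.
\end{proof}

Finally, suppose that $k$ carries a nonarchimedean absolute value, with valuation ring $\mathcal O_k$ and maximal ideal $\mathfrak m_k$. The coefficients $\delta_n$ control periodic points through the following result \cite[Lemma~2.4]{generic}.

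\begin{lem}[Lindahl and Rivera-Letelier, 2016]
Let $f\in\mathcal N(k)$ have coefficients in $\mathcal O_k$, with every $i_n(f)$ finite. If $z_0\in\mathfrak m_k$ has minimal period $p^n$ under $f$, where $n\ge1$, then $|z_0|\ge|\delta_n/\delta_{n-1}|^{1/p^n}$.
\end{lem}

Let $f$ be a $b$-ramified series as in Theorem~\ref{main}, with coefficients in $\mathcal O_k$. From $\delta_0=a_1$ and \eqref{recursion} we get $\delta_n/\delta_{n-1}=(a_1^p\rho)^{p^{n-1}}$. Every such periodic point therefore satisfies
\[
|z_0|\ge|a_1^p\rho|^{1/p}=\left|\frac{a_1^{p-b-1}}{2}P_b(a_1,\dots,a_{b+1})\right|^{1/p}.
\]
This is the bound proposed in \cite[Conjecture~4.3]{KK} and first proved in \cite[Theorem~3]{NRL}.

\end{document}
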